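# Next-to-next-to-leading order unitarity bounds in Two-Higgs-Doublet models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the two-loop, high-energy $s$-wave scattering matrix of an arbitrary quartic scalar theory in closed form. We give it explicitly for the Two-Higgs-Doublet model with a softly broken $\mathbb Z_2$ symmetry. For every two-doublet potential that is bounded from below, we prove lower bounds on the two-loop term. If this term may not exceed the one-loop term, then $\lambda_1$, $\lambda_2$ and $|\lambda_5|$ are below 6.08 (amplitude test) or 4.27 (cross-section test) at the scattering energy. The corresponding one-loop tests admit $\lambda_1=8.91$ and 4.64. With leading-logarithmic running from 750 GeV, the bounds become 3.08 and 2.54 at $M_Z$, and heavy Higgs mass differences are limited to 321 GeV and 283 GeV. No priors enter. We also show that the one-loop Argand-circle condition used in global fits rejects open cones of arbitrarily weak couplings.

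## I. Introduction

The LHC has established one Higgs boson, but it leaves room for a second doublet. In the Two-Higgs-Doublet model (2HDM), the mass differences and self-interactions of the new particles are set by quartic couplings that are largely unmeasured. Searches therefore rely on theory to say how large these couplings can be while perturbation theory still applies.

The usual tool is the partial-wave analysis of Lee, Quigg and Thacker [1], whose leading order (LO) form for the 2HDM is given in [2]. Grinstein, Murphy and Uttayarat calculated the next-to-leading order (NLO) and examined two special scenarios, where they found $|\lambda_i|\lesssim4$ [3]. Cacchio, Chowdhury, Eberhardt and Murphy simplified these conditions and fitted the whole parameter space [4]. From theory alone they obtained $|\lambda_i(M_Z)|\le5.75$ and mass differences below about 360 GeV. With data, their largest coupling is $\lambda_1<4.2$. Murphy extended the NLO formula to general scalar sectors [5]. Later fits, including one from 2026, remain at NLO [6,7].

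To our knowledge, a next-to-next-to-leading order (NNLO) analysis exists only for one doublet. It is due to Durand, Maher and Riesselmann [8], from whom we take the idea of comparing the two-loop and one-loop terms. Nierste and Riesselmann studied the convergence of the corresponding cross sections [9].

We go beyond these works in two ways. First, we obtain the NNLO partial-wave matrix for any quartic potential, in a form as easy to implement as the NLO one. Second, we derive bounds that hold at every point of the parameter space, including hard $\mathbb Z_2$ breaking and $\mathcal{CP}$ violation.

Sections II and III define the model and the constraints. The two-loop calculation is in Section IV, the results are in Section V, and Section VI concludes. Appendix A lists the 2HDM formulae, and Appendix B proves the main inequalities.

## II. Model

The quartic part of the general 2HDM potential is

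$$
\begin{aligned}
V_4={}&\tfrac12\lambda_1(\Phi_1^\dagger\Phi_1)^2+\tfrac12\lambda_2(\Phi_2^\dagger\Phi_2)^2+\lambda_3(\Phi_1^\dagger\Phi_1)(\Phi_2^\dagger\Phi_2)+\lambda_4|\Phi_1^\dagger\Phi_2|^2\\
&+\left[\tfrac12\lambda_5(\Phi_1^\dagger\Phi_2)^2+(\lambda_6\Phi_1^\dagger\Phi_1+\lambda_7\Phi_2^\dagger\Phi_2)\Phi_1^\dagger\Phi_2+\text{h.c.}\right].
\end{aligned}\tag{1}
$$

With a softly broken $\mathbb Z_2$ symmetry there is a basis in which $\lambda_6=\lambda_7=0$ and $\lambda_5$ is real. We abbreviate

$$
\kappa=\frac1{16\pi^2},\qquad \nu=\lambda_3+\tfrac12\lambda_4,\qquad \rho^2=\lambda_4^2+2|\lambda_5|^2,\qquad m=\tfrac12(\lambda_1+\lambda_2).
$$

A neutral direction is a configuration $(\Phi_1,\Phi_2)=(c\,\chi,\ s\,e^{i\xi}\chi)$, with $\chi$ a unit doublet, $c=\cos\theta$ and $s=\sin\theta$. On it, $2V_4$ equals

$$
\begin{aligned}
\lambda(\theta,\xi)={}&\lambda_1c^4+\lambda_2s^4+2\left[\lambda_3+\lambda_4+\mathrm{Re}(\lambda_5e^{2i\xi})\right]c^2s^2\\
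&+4\,\mathrm{Re}(\lambda_6e^{i\xi})c^3s+4\,\mathrm{Re}(\lambda_7e^{i\xi})cs^3 .
\end{aligned}\tag{2}
$$

We shall bound two basis-independent quantities,

$$
\lambda_{\max}=\max_{\theta,\xi}\lambda(\theta,\xi),\qquad \lambda_c=\tfrac12(m+\lambda_3).
$$

The second is the value of $2V_4$ on orthogonal doublets of squared norm $1/2$. We also need the average

$$
P(\xi)=\tfrac12\left[\lambda(\tfrac\pi4,\xi)+\lambda(\tfrac\pi4,\xi+\pi)\right],
$$

whose extreme values are $p_\pm=\frac12(m+\lambda_3+\lambda_4\pm|\lambda_5|)$. In any basis,

$$
\lambda_3=2\lambda_c-m,\qquad \lambda_4=p_++p_--2\lambda_c,\qquad |\lambda_5|=p_+-p_- .\tag{3}
$$

If $V_4\ge0$, then $\lambda_c\geq0$, and $\lambda_1$, $\lambda_2$ and $p_\pm$ lie in $[0,\lambda_{\max}]$.

## III. Constraints

We use the approximations of [4]. The energy is far above all masses, longitudinal vector bosons are replaced by Goldstone bosons, and gauge and Yukawa couplings are neglected. The mass-dependent factors on the external legs are removed. The couplings are $\overline{\rm MS}$ couplings at $\mu=\sqrt s$. We write the $s$-wave matrix as

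$$
16\pi\,\mathbf a_0=-\boldsymbol\Lambda+\kappa\mathbf A+\kappa^2\mathbf N+\dots\tag{4}
$$

A single channel is enough for our bounds. Choose the basis in which $\Phi_1$ points along a maximum of (2), so that $\lambda_1=\lambda_{\max}$ and $\lambda_6=0$. For like-sign scattering of the charged component of $\Phi_1$, denote the diagonal element of (4) by $-\lambda_{\max}+\kappa A+\kappa^2N$, and put $F=-\mathrm{Re}\,N$.

We require $V_4\ge0$, together with one of two tests.

- **Amplitude test.** The NNLO term of the amplitude does not exceed the NLO term:
$$R_2'=\kappa|N|/|A|\le1 .$$
This extends the condition $R_1'=|a^{\rm NLO}/a^{\rm LO}|\leq1$ of [4,7].

- **Cross-section test.** The same holds for the expansion of the squared modulus:
$$R_2^\sigma=\kappa\,\frac{\big||A|^2+2\lambda_{\max}F\big|}{2\lambda_{\max}\mathrm{Re}\,A}\le1\qquad(\lambda_{\max}>0).$$
Its NLO analogue is $2\kappa\,\mathrm{Re}A\le\lambda_{\max}$. This is equivalent to the stricter condition $R_1=|a^{\rm NLO}/(a^{\rm LO}+a^{\rm NLO})|\le1$ of [3].

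As at NLO, the threshold 1 is a convention. The inequalities proved below give the bounds for any other threshold.

## IV. Two-loop partial waves

Consider real fields with $V_4=\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d/4!$. We identify a tensor $M_{ab,cd}$ with the operator $Y_{ab}\mapsto\frac12M_{ab,cd}Y_{cd}$ on symmetric two-particle states. Then $\lambda_{abcd}$ corresponds to $\boldsymbol\Lambda$. The sum over the three channels is denoted by

$$
[\mathbf M]_{ab,cd}=M_{ab,cd}+M_{ac,bd}+M_{ad,bc}.
$$

The one-loop beta function, $d\boldsymbol\Lambda/d\ln\mu=\kappa\mathbf b$, is $\mathbf b=2[\boldsymbol\Lambda^2]$.

Three massless topologies contribute through two loops:

- the bubble, with tensor $\boldsymbol\Lambda^2$;
- the chain of two bubbles, with tensor $\boldsymbol\Lambda^3$;
- the triangle with a bubble on one side, with tensor $E_{ab,cd}=\frac12\lambda_{abef}\lambda_{ecgh}\lambda_{fdgh}+(ab\leftrightarrow cd)$.

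In operator form,

$$
\mathbf E=\{\boldsymbol\Lambda,[\boldsymbol\Lambda^2]-\boldsymbol\Lambda^2\}=\tfrac12\{\boldsymbol\Lambda,\mathbf b\}-2\boldsymbol\Lambda^3 .\tag{5}
$$

Let $\mathbf b'=\sum_jb_j\,\partial\mathbf b/\partial\lambda_j$ be the derivative of $\mathbf b$ along the one-loop flow, and let $\mathbf C=[\boldsymbol\Lambda^3]$. Differentiating $\mathbf b$ gives

$$
\mathbf b'=2[\{\boldsymbol\Lambda,\mathbf b\}]=8\mathbf C+4[\mathbf E].\tag{6}
$$

The integrals are standard [10]. We work in $4-2\epsilon$ dimensions, remove a factor $\kappa$ per loop, and set $L=\ln(-s/\mu^2-i0)$ and $\zeta_2=\pi^2/6$. The bubble and the two-loop triangle are

$$
J=e^{\epsilon(\gamma_E-L)}\frac{\Gamma(\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)}=\frac{e^{-\epsilon L}}{\epsilon}\left[1+2\epsilon+(4-\tfrac12\zeta_2)\epsilon^2+\dots\right],
$$

$$
I=J\,e^{\epsilon(\gamma_E-L)}\frac{\Gamma(2\epsilon)\Gamma(1-2\epsilon)^2}{\Gamma(2-3\epsilon)}=\frac{e^{-2\epsilon L}}{2\epsilon^2}\left[1+5\epsilon+(19+\zeta_2)\epsilon^2+\dots\right].
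$$

Minimal subtraction turns the bubble into $B=2-L$ and the chain into $B^2$. For the triangle, subtracting the subdivergence gives

$$
I-\frac J\epsilon=-\frac1{2\epsilon^2}+\frac1{2\epsilon}+I_R,\qquad I_R=\tfrac12B^2+B+\tfrac32+\zeta_2 .
$$

The renormalized amplitude is therefore

$$
\mathcal M=-\boldsymbol\Lambda+\sum_{s,t,u}\left(\kappa\,\boldsymbol\Lambda^2B-\kappa^2\boldsymbol\Lambda^3B^2-\kappa^2\mathbf E\,I_R\right),\tag{7}
$$

where indices and momenta are crossed together.

The $s$-wave projection averages over $x=-t/s\in[0,1]$, with $\langle\ln x\rangle=-1$ and $\langle\ln^2x\rangle=2$. At $\mu^2=s$ the required values are:

| Channel | $B$ | $B^2$ | $I_R$ |
|---|---|---|---|
| $s$ | $2+i\pi$ | $(2+i\pi)^2$ | $\frac{11}2-2\zeta_2+3\pi i$ |
| $t$ or $u$, averaged | $3$ | $10$ | $\frac{19}2+\zeta_2$ |

At one loop this reproduces the result of [4,5],

$$
\mathbf A=\tfrac32\mathbf b+(i\pi-1)\boldsymbol\Lambda^2 .\tag{8}
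$$

At two loops it gives

$$
-\mathbf N=(2+i\pi)^2\boldsymbol\Lambda^3+10(\mathbf C-\boldsymbol\Lambda^3)+\left(\tfrac{11}2-2\zeta_2+3\pi i\right)\mathbf E+\left(\tfrac{19}2+\zeta_2\right)([\mathbf E]-\mathbf E).
$$

Eliminating $\mathbf E$ and $[\mathbf E]$ with (5) and (6), we find

$$
\boxed{\ \mathbf N=-\left(\tfrac{19}8+\tfrac{\pi^2}{24}\right)\mathbf b'+\left(9+\tfrac{\pi^2}3\right)\mathbf C+\left(2+\tfrac{\pi^2}4-\tfrac{3\pi i}2\right)\{\boldsymbol\Lambda,\mathbf b\}-2(1-i\pi)\boldsymbol\Lambda^3\ }\tag{9}
$$

Equation (9) holds for any quartic potential. Appendix A gives all its ingredients for the softly broken 2HDM. The eigenvalue formulae of [4] then extend to NNLO once their matrix elements are replaced by those of (4).

There are three checks.

1. Equations (8) and (9) give $\mathrm{Im}\,\mathbf N=-\pi\{\boldsymbol\Lambda,\mathrm{Re}\,\mathbf A\}$. Hence $\mathrm{Im}\,\mathbf a_0=\mathbf a_0^\dagger\mathbf a_0$ through third order, and the matrix without leg factors is unitary on its own to this accuracy.

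2. Scale independence of (7) fixes the vertex part of the two-loop beta function to be $-2[\mathbf E]=4\mathbf C-\frac12\mathbf b'$. Adding the field anomalous dimensions $\kappa^2(\frac32\lambda_i^2+\nu^2+\frac34\rho^2)$, $i=1,2$, gives the known scalar two-loop terms of the 2HDM [11].

3. For one doublet, with $\eta=\kappa\lambda_1$, the like-sign amplitude is
$$
16\pi a_0=-\lambda_1\left[1-(17+i\pi)\eta+(503+\pi^2+34\pi i)\eta^2\right].\tag{10}
$$
Restore the one-loop leg factor $1-\eta$ and set $\lambda_1=2\lambda$. This yields the one-loop coefficient $72+12.57i$ and the two-loop imaginary part $879.6$ of $a_3$ in Eq. (50) of [8]. The real two-loop constant is given there in a different scheme, and we have not compared it.

## V. Results

### A. The Argand-circle condition

The fits [4,7] impose $|a_0-i/2|\le1/2$ on every NLO eigenvalue. Consider a one-dimensional block, so that $a_0=x+r+ix^2$, with $x$ the tree term and $r$ the real one-loop term. The condition reads

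$$
2xr+r^2+x^4\le0 .\tag{11}
$$

It fails whenever $xr>0$, and this sign is unchanged when all couplings are scaled down.

As an example take $(\lambda_1,\dots,\lambda_5)=t\,(1,1,6,4,0)$, which is strictly bounded from below. In the channel with tree value $\lambda_3-\lambda_4=2t$, Appendix A gives $b_3-b_4=-8t^2$, so the real part of (8) is $-16t^2$. Both $x$ and $r$ are negative. The whole ray $t>0$ is therefore rejected, and by continuity so is an open cone around it.

This exclusion is a truncation effect. The imaginary part of the two-loop term is $2xr$, and it cancels the first term of (11), as the order-by-order unitarity relations of [5,8] require. It may explain the narrow excluded wedges near the origin in Fig. 1 of [4].

Imposing the circle at NNLO would move the problem to the next order, since (10) lies outside the circle for all small $\eta>0$. For this reason we use the ratio tests of Section III.

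### B. Quartic couplings

From (8), the one-loop term in our channel is

$$
A=17\lambda_1^2+6\nu^2+\tfrac32\lambda_4^2+2|\lambda_5|^2+i\pi(\lambda_1^2+|\lambda_5|^2).\tag{12}
$$

By (3), $\nu-\frac12\lambda_4=2\lambda_c-m$, so

$$
\mathrm{Re}\,A\ge17\lambda_{\max}^2+3(2\lambda_c-m)^2 .\tag{13}
$$

Thus $A$ is never accidentally small, and the amplitude test passes all sufficiently weak stable potentials. The cross-section test shares a weakness of $R_1$: it can fail at weak coupling if the tree term is accidentally small, $\lambda_{\max}\ll\lambda_c$.

Our main result is proved in Appendix B. For every nonzero potential (1) with $V_4\ge0$,

$$
\boxed{\ R_2'\ge26\,\kappa\max(\lambda_{\max},\lambda_c),\qquad R_2^\sigma\ge\kappa\max(37\lambda_{\max},\,35\lambda_c)\ }\tag{14}
$$

The two tests therefore imply

$$
\begin{aligned}
R_2'\le1:&\quad \lambda_{\max},\ \lambda_c\le8\pi^2/13<6.08,\\
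R_2^\sigma\le1:&\quad \lambda_{\max}\le16\pi^2/37<4.27,\qquad \lambda_c\le16\pi^2/35<4.52 .
\end{aligned}\tag{15}
$$

Through (3), these bound the individual couplings in every basis:

$$
\begin{gathered}
0\le\lambda_{1,2}\le\lambda_{\max},\qquad |\lambda_5|\le\lambda_{\max},\qquad -\lambda_{\max}\le\lambda_3\le2\lambda_c,\\
|\lambda_4|+|\lambda_5|\le2\max(\lambda_{\max},\lambda_c).
\end{gathered}\tag{16}
$$

To compare with NLO at the same scale, take two decoupled doublets with $\lambda_1=\lambda_2$. The nonzero NLO eigenvalues of (4) are

$$
-3\lambda_1[1-(15+3\pi i)\eta],\qquad -\lambda_1[1-(17+i\pi)\eta].
$$

They satisfy both the circle condition and $R_1'\le1$ up to $\eta=1/|15+3\pi i|$. They satisfy $R_1\le1$ up to $\eta=1/34$. The NNLO limits on this ray follow from (10). The resulting values of $\lambda_1(\sqrt s)$ are:

| Test | Allowed at NLO, decoupled ray | NNLO bound, all stable potentials | Allowed at NNLO, decoupled ray |
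|---|---|---|---|
| Amplitude | 8.91 | **6.08** | 5.21 |
| Cross section | 4.64 | **4.27** | 4.05 |

In both conventions, the general NNLO bound excludes couplings that pass the NLO conditions. The last column shows that our bounds exceed the best possible ones by at most 17% and 6%.

### C. Running and mass differences

We now specialize to the $\mathcal{CP}$-conserving model with soft $\mathbb Z_2$ breaking, and evolve the couplings with the scalar one-loop beta functions. In any basis [12],

$$
b_1=12\lambda_1^2+4\nu^2+\rho^2+24|\lambda_6|^2\ge12\lambda_1^2 .
$$

Hence $d\lambda(\theta,\xi)/d\ln\mu\ge12\kappa\,\lambda(\theta,\xi)^2$ in every neutral direction. In the $\mathbb Z_2$ basis, Appendix A gives

$$
\kappa^{-1}\frac{d\lambda_c}{d\ln\mu}=13\lambda_c^2+\sum_\pm(2p_\pm-\lambda_c)^2+(2m-\lambda_c)^2+\tfrac32(\lambda_1-\lambda_2)^2\ge13\lambda_c^2 .
$$

Suppose $V_4\ge0$ between $\mu$ and $\sqrt s$. Integrating these inequalities and using (15), we obtain

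$$
\lambda_{\max}(\mu)\le\frac{16\pi^2}{n+12\ln(\sqrt s/\mu)},\qquad \lambda_c(\mu)\le\frac{16\pi^2}{n_c+13\ln(\sqrt s/\mu)} .\tag{17}
$$

Here $(n,n_c)=(26,26)$ for the amplitude test and $(37,35)$ for the cross-section test. For the scales of [4], $\sqrt s=750$ GeV and $\mu=M_Z$, both quantities are below $\hat\lambda=3.08$ and $\hat\lambda=2.54$, respectively.

Next we show that the tree-level masses obey

$$
|m_i^2-m_j^2|\le\hat\lambda v^2,\qquad i,j\in\{H,A,H^\pm\}.\tag{18}
$$

Work in the Higgs basis, with real couplings $Z_i$, and set $p_R=P(0)$ and $p_I=P(\pi/2)$. The standard mass formulae [13] become

$$
m_A^2-m_{H^\pm}^2=(p_I-\lambda_c)v^2,\qquad \mathcal M^2_{\rm even}=\begin{pmatrix}Z_1v^2&Z_6v^2\\Z_6v^2&D\end{pmatrix},
$$

$$
D=m_A^2+(p_R-p_I)v^2=m_{H^\pm}^2+(p_R-\lambda_c)v^2 .
$$

Since $p_R,p_I,\lambda_c\in[0,\hat\lambda]$, the first relation proves (18) for $A$ and $H^\pm$. The inequality $m_H^2\ge D$ gives $m_H^2-m_j^2\ge-\hat\lambda v^2$ for $j=A,H^\pm$.

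For the other side, note that $\hat\lambda(c^2+s^2)^2-\lambda(\theta,0)$ is a nonnegative binary quartic form. It is therefore a sum of squares, $\sum_k(\alpha_kc^2+\beta_kcs+\gamma_ks^2)^2$. Comparing coefficients, and averaging over $\theta=\pm\pi/4$, gives

$$
\hat\lambda-Z_1=\sum_k\alpha_k^2,\qquad -2Z_6=\sum_k\alpha_k\beta_k,\qquad \hat\lambda-p_R\ge\tfrac14\sum_k\beta_k^2 .
$$

By Cauchy–Schwarz, $Z_6^2\le(\hat\lambda-Z_1)(\hat\lambda-p_R)$. Together with $D\le m_j^2+p_Rv^2$ and $m_j^2\geq0$, this implies $m_H^2\le m_j^2+\hat\lambda v^2$, which completes the proof of (18).

For masses above 130 GeV, as in [4], and $v=246$ GeV, the mass differences are at most **321 GeV** for the amplitude test and **283 GeV** for the cross-section test. The theory-only fit of [4] gave about 360 GeV.

That fit used two-loop running with gauge and Yukawa terms, so the numbers at $M_Z$ are not strictly comparable. The effect of two-loop scalar running can be seen on the decoupled ray. There $z=1/\eta$ obeys $dz/d\ln\mu=-12+78/z$, so $z+\frac{13}2\ln(z-\frac{13}2)+12\ln\mu$ is constant. This maps the NLO limit 8.91 at 750 GeV to $\lambda_1(M_Z)=4.3$, close to the fitted 4.2. It maps the NNLO limits on the same ray to 3.1 and 2.6.

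## VI. Conclusions

Equation (9) raises the unitarity analysis of the 2HDM, and of any quartic scalar sector, from one loop to two. It needs only the tree-level matrix, the one-loop beta function and the crossing sum of $\boldsymbol\Lambda^3$. It also shows that the NLO Argand-circle condition should not be used as a sharp cut, because it removes weakly coupled models.

For every stable two-doublet potential, the two-loop term obeys (14). At the scattering energy, the limit on $\lambda_{1,2}$ drops from at least 8.91 to 6.08 with the amplitude test. With the cross-section test it drops from at least 4.64 to 4.27. These limits do not depend on priors or on a $\mathbb Z_2$ symmetry.

The tests are defined in the $\overline{\rm MS}$ scheme without external-leg, gauge or Yukawa corrections, and the bounds at $M_Z$ use leading-logarithmic running. We have not fitted experimental data. In particular, our general limits on $\lambda_3$ and $\lambda_4$ and on the mass differences do not supersede the tighter data-driven intervals of [4,6]. The formulae of Appendix A can be added directly to such fits.

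## Appendix A

For soft $\mathbb Z_2$ breaking, $\boldsymbol\Lambda$ splits into blocks of hypercharge $Y$ and isospin $\sigma$ [2]:

| $Y\sigma$ | Multiplicity | $\mathbb Z_2$-even | $\mathbb Z_2$-odd |
|---|---|---|---|
| 00 | 1 | $\begin{pmatrix}3\lambda_1&2\nu\\2\nu&3\lambda_2\end{pmatrix}$ | $\lambda_3+2\lambda_4\pm3\lambda_5$ |
| 01 | 3 | $\begin{pmatrix}\lambda_1&\lambda_4\\\lambda_4&\lambda_2\end{pmatrix}$ | $\lambda_3\pm\lambda_5$ |
| 10 | 2 | none | $\lambda_3-\lambda_4$ |
| 11 | 6 | $\begin{pmatrix}\lambda_1&\lambda_5\\\lambda_5&\lambda_2\end{pmatrix}$ | $\lambda_3+\lambda_4$ |

The matrices $\mathbf b$, $\mathbf b'$ and $\mathbf C$ are fully symmetric tensors. They have the same blocks, with $\lambda_i$ replaced by $b_i$, $b_i'$ and $C_i$.

To find the couplings of $[\mathbf M]$, let $\tilde{\boldsymbol\Lambda}$ be the matrix of arbitrary couplings $\tilde\lambda_i$. Full symmetry gives $\mathrm{Tr}(\tilde{\boldsymbol\Lambda}[\mathbf M])=3\,\mathrm{Tr}(\tilde{\boldsymbol\Lambda}\mathbf M)$, and the table gives

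$$
\mathrm{Tr}(\tilde{\boldsymbol\Lambda}\boldsymbol\Lambda)=18(\tilde\lambda_1\lambda_1+\tilde\lambda_2\lambda_2+\tilde\lambda_4\lambda_4)+24\tilde\nu\nu+36\tilde\lambda_5\lambda_5 .
$$

Write $M^{Y\sigma}_{ij}$ for the even entries and $M^{Y\sigma}_{\pm}$ or $M^{Y\sigma}$ for the odd ones. Comparing coefficients yields

$$
\begin{aligned}
[M]_1&=\tfrac12(M^{00}_{11}+M^{01}_{11})+M^{11}_{11},\\
[M]_\nu&=\tfrac18\Big(4M^{00}_{12}+\sum_\pm(M^{00}_\pm+3M^{01}_\pm)+2M^{10}+6M^{11}\Big),\\
[M]_4&=\tfrac14\sum_\pm(M^{00}_\pm-M^{01}_\pm)+M^{01}_{12}+\tfrac12(M^{11}-M^{10}),\\
[M]_5&=\tfrac14\sum_\pm\pm(M^{00}_\pm+M^{01}_\pm)+M^{11}_{12}.
\end{aligned}
$$

Taking $\mathbf M=2\boldsymbol\Lambda^2$ gives the known beta functions,

$$
\begin{aligned}
b_1&=12\lambda_1^2+4\nu^2+\rho^2,& b_\nu&=12m\nu+4\nu^2+3\rho^2,\\
b_4&=(4m+8\nu)\lambda_4+8\lambda_5^2,& b_5&=(4m+8\nu+8\lambda_4)\lambda_5 .
\end{aligned}
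$$

Taking $\mathbf M=\boldsymbol\Lambda^3$, with $h=\lambda_1^2+\lambda_1\lambda_2+\lambda_2^2$, gives

$$
\begin{aligned}
C_1&=15\lambda_1^3+(2\lambda_1+\lambda_2)(6\nu^2+\tfrac12\rho^2),\\
C_\nu&=9h\nu+6\nu^3+\tfrac92\nu\rho^2+9\lambda_4\lambda_5^2,\\
C_4&=\lambda_4(h+6\nu^2+\tfrac92\lambda_4^2)+(12\nu+21\lambda_4)\lambda_5^2,\\
C_5&=\lambda_5(h+6\nu^2+12\nu\lambda_4+\tfrac{21}2\lambda_4^2+15\lambda_5^2).
\end{aligned}
$$

The components with index 2 follow from $\lambda_1\leftrightarrow\lambda_2$. The components with index 3 are $b_3=b_\nu-\frac12b_4$ and $C_3=C_\nu-\frac12C_4$. The $b_i'$ follow from the chain rule.

## Appendix B

Here we prove (14). We use the basis of Section III, in which $\lambda_6=0$ while $\lambda_5$ and $\lambda_7$ are arbitrary.

**The polynomial $F$.** In each block, the state built from $\Phi_1$ alone couples only to the state built from $\Phi_2$ alone. The $11$ entries of $\boldsymbol\Lambda^3$ therefore do not involve $\lambda_7$, and $C_1$ keeps the form given in Appendix A.

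In the beta functions $\lambda_5^2$ becomes $|\lambda_5|^2$, and $b_\nu$, $b_4$ and $b_5$ gain $9|\lambda_7|^2$, $10|\lambda_7|^2$ and $10\lambda_7^2$, respectively [12]. Thus

$$
\begin{aligned}
b_1'={}&288\lambda_1^3+\lambda_1(96\nu^2+24\rho^2)+m(96\nu^2+8\rho^2)+32\nu^3+40\nu\rho^2+48\lambda_4|\lambda_5|^2\\
&+(72\nu+20\lambda_4)|\lambda_7|^2+40\,\mathrm{Re}(\lambda_5^*\lambda_7^2).
\end{aligned}
$$

With $k=\frac{19}4+\frac{\pi^2}{12}\approx5.5725$, Eq. (9) gives

$$
F=\tfrac k2b_1'-(9+\tfrac{\pi^2}3)C_1-(4+\tfrac{\pi^2}2)\left(\lambda_1b_1+\mathrm{Re}\,\lambda_5^*b_5\right)+2\lambda_1^3+2(2\lambda_1+\lambda_2)|\lambda_5|^2 .
$$

Collecting terms, $F=(503+\pi^2)\lambda_1^3+F_1+F_5+F_7$, where

$$
\begin{aligned}
F_1&=\nu^2(218\lambda_1+60\lambda_2+16k\nu)+\lambda_4^2\left[(\tfrac{107}2+\tfrac{\pi^2}3)\lambda_1+5\lambda_2+20k\nu\right],\\
F_5&=|\lambda_5|^2\left[(103-\tfrac{\pi^2}3)\lambda_1+(4-\pi^2)\lambda_2+(158-\tfrac{2\pi^2}3)\nu+(82-2\pi^2)\lambda_4\right],\\
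F_7&=k(36\nu+10\lambda_4)|\lambda_7|^2+(55-\tfrac{10\pi^2}3)\,\mathrm{Re}(\lambda_5^*\lambda_7^2).
\end{aligned}
$$

If $\lambda_{\max}=0$, then $F=96k\lambda_c^3$ and $A=12\lambda_c^2$, so the first inequality of (14) holds. Otherwise we use homogeneity to set $\lambda_1=\lambda_{\max}=1$.

**The domain.** Put $p=p_++p_-\in[0,2]$. By (3),

$$
\nu=\lambda_c+\tfrac p2-m,\qquad \lambda_4=p-2\lambda_c,\qquad |\lambda_5|\le\min(p,1).\tag{B1}
$$

Choose the phase of $\Phi_2$ so that $\lambda_7$ is real. The values $P(0)\pm\lambda_7$ of (2) lie in $[0,1]$, so $|\lambda_7|\le\min(p,\frac12)$. Moreover, with $w=2P(0)-m\ge-1$,

$$
0\le1-\lambda(\theta,0)=s^2\left[2(1-w)c^2-4\lambda_7cs+(1-\lambda_2)s^2\right].
$$

The discriminant gives $\lambda_7^2\le\frac12(1-w)(1-\lambda_2)\le1-\lambda_2$. With $q=\lambda_7^2$, we conclude that

$$
p\ge2q,\qquad m\le1-\tfrac q2 .\tag{B2}
$$

Let $X=6\nu^2+\frac32\lambda_4^2$. The function $|17+i\pi+(2+i\pi)y|$ is convex in $y\in[0,1]$. Hence (12) gives

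$$
|A|\le\bar A\equiv17.29+X+2.73|\lambda_5|^2 .\tag{B3}
$$

**Bound on $F_7$.** By (B1) and (B2),

$$
F_7\ge q(133.9p-200.7m)\ge q(368.1q-200.7)\ge-27.4 .
$$

**Bound on $F_5$.** Insert (B1), drop a positive multiple of $\lambda_c$, and use $\lambda_2,m\le1$. This gives $F_5\ge|\lambda_5|^2(137.9p-57.6)$. Since $|\lambda_5|\le p$, for any $g>0$ we have

$$
|\lambda_5|^2(137.9p-g)\ge-\frac{4g^3}{27\,(137.9)^2}.
$$

The choices $g=128.6$ and $g=87.8$ yield

$$
F_5\ge71|\lambda_5|^2-16.6,\qquad F_5\ge30.2|\lambda_5|^2-5.3 .\tag{B4}
$$

**Bound on $F_1$.** We claim that

$$
F_1\ge26X-17.7,\qquad F_1\ge20X .\tag{B5}
$$

Both are immediate for $\nu\ge0$. For $\nu=-x<0$, put $z=\lambda_c+p/2$. Then $|\lambda_4|\le2z$, $x+z=m\le1$ and $\lambda_2=2x+2z-1$, so

$$
F_1-26X\ge x^2(2+30.84x+120z)+\lambda_4^2(12.78+10z-101.45x).
$$

If the last bracket is nonnegative, there is nothing to prove. Otherwise the right side is at least $-G$, where

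$$
G=4z^2(101.45x-10z-12.78)-x^2(2+30.84x+120z).
$$

The function $G$ is a cubic form minus a nonnegative quadratic form. Where it is positive, it increases when $(x,z)$ is scaled up. It therefore suffices to examine the edge $x+z=1$, on which

$$
G=534.96x^3-1104.72x^2+628.04x-91.12 .
$$

The maximum on $[0,1]$ is at $x\approx0.401$ and is below 17.7. This proves the first claim.

For $F_1-20X$, the same argument applies with $G$ replaced by $G-36(x^2+z^2)$. On the edge this is below $17.7-18<0$, which proves the second claim.

**Amplitude test.** Adding the estimates gives

$$
F\ge512.86-27.4-16.6-17.7+26X+71|\lambda_5|^2\ge26\bar A .
$$

Since $|N|\ge F$, this proves the first inequality of (14) for $\lambda_c\le1$.

Now let $\lambda_c=1+d$ with $d>0$, and put $\tau=p/2\in[0,1]$. Then $\nu=d+\tau+\frac12(1-\lambda_2)$ and $|\lambda_4|=2(d+1-\tau)$. Using only the bounds on $F_7$ and $F_5$, together with $|\lambda_5|\le1$, we have

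$$
\begin{aligned}
F-26(1+d)\bar A&\ge F_1-26(1+d)X-521d\\
&\ge\nu^2(106+89\tau-67d)+\lambda_4^2(22+111\tau+72d)-521d .
\end{aligned}
$$

Use $\nu\ge d+\tau$ in the positive terms and $\nu\le d+\tau+\frac12$ in the negative one. The result is a cubic in $d$, with the following coefficients:

| Power | Coefficient | Lower bound for $\tau\in[0,1]$ |
|---|---|---|
| $d^3$ | $221$ | $0$ |
| $d^2$ | $703-177\tau$ | $526$ |
| $d$ | $-73.75+281\tau-489\tau^2$ | $-282$ |
| $1$ | $\tau^2(106+89\tau)+4(1-\tau)^2(22+111\tau)$ | $48$ |

The quadratic $526d^2-282d+48$ has negative discriminant, so it is positive. Hence

$$
F\ge26\max(1,\lambda_c)\,|A|\tag{B6}
$$

in all cases, which is the first inequality of (14).

**Cross-section test.** The second estimates in (B4) and (B5) give

$$
F\ge480.1+20X+30.2|\lambda_5|^2 .
$$

From (12),

$$
\tfrac12|A|^2\ge149.4+17(X+2|\lambda_5|^2)+\pi^2|\lambda_5|^2 .
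$$

The sum of the two right-hand sides is at least $37(17+X+2|\lambda_5|^2)=37\,\mathrm{Re}A$. This proves $R_2^\sigma\ge37\kappa\lambda_{\max}$, and it also proves the bound involving $\lambda_c$ when $\lambda_c\le1$.

For $\lambda_c>1$, Eqs. (13) and (B6) give

$$
\frac{R_2^\sigma}{\kappa}\ge26\lambda_c+\tfrac12\mathrm{Re}A\ge20\lambda_c+10+6\lambda_c^2\ge(20+2\sqrt{60})\lambda_c>35\lambda_c .
$$

This completes the proof of (14).
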